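\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{\Large Global strong solutions to Fr\'emond's full model\\
of phase change in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fr\'emond's full model of phase change couples a doubly nonlinear inclusion
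with a heat equation that has a quadratic source:
$$\theta_t-\kappa\Delta\theta=u_t^2-\theta u_t,\qquad
\alpha(u_t)-\Delta u+W'(u)\ni\theta .$$
Global strong solutions were known in one space dimension. We construct them
in dimensions two and three, for data of arbitrary size and for both
reversible and irreversible evolutions. The functions $\theta$ and $u_t$
remain bounded for all times. In dimension two, every $\kappa>0$ and every
nonnegative $\lambda$-convex $W$ is allowed. In dimension three, $W$ must be
finite exactly on a compact interval of length at most $2+3\sqrt\kappa$. This
includes Fr\'emond's system with all physical constants equal to one. For
locally Lipschitz $W'$ the solution is unique.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35K55, 35B45, 35B65, 80A22.

\section{Introduction}

We study the system
\begin{align}
 \theta_t-\kappa\Delta\theta&=u_t^2-\theta u_t,\label{heat}\\
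 \alpha(u_t)-\Delta u+W'(u)&\ni\theta\label{phase}
\end{align}
in a smooth bounded domain $\Omega\subset\R^d$, $d=2,3$, with homogeneous
Neumann conditions for both unknowns. The potential $W$ is $\lambda$-convex
and may be nonsmooth. The graph $\alpha$ is either
$$\text{(R)}\quad\alpha(r)=r\qquad\text{or}\qquad
\text{(I)}\quad\alpha(r)=r+\partial I_{[0,+\infty)}(r),$$
where $I$ denotes an indicator function. In case (I) the evolution is
irreversible, that is, $u_t\ge0$.

The system is the model of phase change with microscopic movements of
Bonfanti, Fr\'emond \& Luterotti \cite{BFL,Fr}. In physical variables, the
absolute temperature $\Theta$ and the phase fraction $\chi$ obey
\begin{equation}\label{phys}
 c\Theta_t-k\Delta\Theta+\frac L{\theta_c}\Theta\chi_t=\mu\chi_t^2,\qquad
 \mu\,\alpha(\chi_t)-\nu\Delta\chi+\partial I_{[0,1]}(\chi)
 \ni\frac L{\theta_c}(\Theta-\theta_c).
\end{equation}
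Here $c$ is the heat capacity, $k$ the conductivity, $L$ the latent heat,
$\theta_c$ the transition temperature, $\mu$ a viscosity, and $\nu$ the
interfacial energy coefficient. Put
\begin{equation}\label{param}
 \ell=\frac L{c\theta_c},\qquad \kappa=\frac{k\mu}{c\nu},\qquad
 u=\ell\chi,\qquad\theta=\frac{c\ell^2}\nu\Theta,
\end{equation}
and take $\nu t/\mu$ as the new time. Then \eqref{phys} becomes
\eqref{heat}--\eqref{phase} with $W(u)=I_{[0,\ell]}(u)+\ell Lu/\nu$.

For a prescribed temperature, \eqref{phase} is a doubly nonlinear inclusion of
the type studied by Colli \& Visintin \cite{CV}. Schimperna, Segatti \&
Stefanelli \cite{SSS} treated unbounded graphs such as (I), with irreversible
phase change in view. Their theory requires a right hand side in
$W^{1,1}(0,T;L^2(\Omega))$. The question left by the application is whether
the temperature generated by \eqref{heat} stays this regular. The basic
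conserved quantity is the energy
\begin{equation}\label{energy}
 \int_\Omega\Big(\theta+\frac12|\nabla u|^2+W(u)\Big),
\end{equation}
and it does not even bound the source in \eqref{heat} in $L^1$. Apart from
$W$, the system is invariant under
\begin{equation}\label{scaling}
 \theta\mapsto r^2\theta(rx,r^2t),\qquad u\mapsto u(rx,r^2t).
\end{equation}
The energy is therefore subcritical for $d=1$, critical for $d=2$, and
supercritical for $d=3$.

For $d=1$, global strong solutions were obtained by Luterotti \& Stefanelli
\cite{LS} in case (R), and by Lauren\c cot, Schimperna \& Stefanelli
\cite{LaSS} in case (I). In higher dimension, strong solutions are known
locally in time \cite{LSSloc}. They are known globally for modified systems,
in which quadratic terms are dropped \cite{BFL,CLSS} or a bound on $u_t$ is
built into $\alpha$ \cite{LSS}. For the full reversible system, Feireisl,
Petzeltov\'a \& Rocca \cite{FPR} constructed generalized solutions, for which
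\eqref{heat} is replaced by an entropy inequality and the balance of total
energy. Lasarzik, Rocca \& Schimperna \cite{LRS} proved weak--strong
uniqueness in such a setting. To our knowledge, global strong solvability of
the full system for large data has been open for every $d\ge2$.

Our first result settles the case $d=2$, with no restriction on the
parameters. It rests on a monotonicity formula for the entropy
$\Lambda\int_\Omega\log(1+\theta/\Lambda)$, in which the reference temperature
$\Lambda$ blows up at the self-similar rate.

Our second result gives global strong solutions for $d=3$. For system
\eqref{phys} it applies to data of any size, provided that
\begin{equation}\label{cond}
 \frac L{c\theta_c}\le2+3\sqrt{\frac{k\mu}{c\nu}}.
\end{equation}
This holds under the usual normalization, in which all constants equal one.
It also holds for all $k,\mu,\nu$ when $L\le2c\theta_c$. For water,
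$L/(c\theta_c)$ is about $0.3$.

The three-dimensional proof has three parts. A weighted sublinear functional
of $\theta$ makes the energy flux $u_t\nabla u$ integrable. The constraint on
$u$ then forces the rescaled heat content to be small at some scale around
{\sl every} point. Finally, smallness at one scale implies decay at all
smaller scales. In this last part one cannot work with the energy itself,
because an irreversible evolution may freeze gradient energy at any scale. We
compare $u$ with its own recent past instead.

Several ideas come from elsewhere. Functionals of the form
$\int\theta^s\phi(u)$ are used in chemotaxis, see \cite{Ta}. The selection of
a small scale by means of a Green function is classical for harmonic maps
\cite{GH}, and the decay scheme is modeled on \cite{CKN}. Entropy and relative
energy were applied to the present system in \cite{FPR,LRS}. The concluding
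interpolation uses Hedberg's device \cite{He}; a related interpolation is used
for quadratic reaction--diffusion systems in \cite{FMT}.

Plan of the paper. Section~\ref{sec:main} contains the assumptions and the
theorems. In Section~\ref{sec:exist}, existence is reduced to a Morrey
estimate. That estimate is proved for $d=2$ in Section~\ref{sec:2d} and for
$d=3$ in Section~\ref{sec:3d}. Section~\ref{sec:uniq} deals with separation
and uniqueness.

\section{Statement of the problem and main results}\label{sec:main}

\subsection{Assumptions and preliminary material}

We write $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $Q_t=\Omega\times(0,t)$. The
$L^p$ norm is $\|\cdot\|_p$ and the normal derivative is $\partial_n$. From
now on, $c$ and $C$ are positive constants that depend only on $\Omega$,
$\kappa$, $W$ and the initial data. Any further dependence is shown by a
subscript.

\begin{description}
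\item[Assumption (H1).] {\sl We have $\kappa>0$, and $\alpha$ is given by
{\rm(R)} or {\rm(I)}. The function $W:\R\to[0,+\infty]$ is proper and lower
semicontinuous, and $\widehat\beta(r):=W(r)+\lambda r^2/2$ is convex for some
$\lambda\ge0$. We set $\beta:=\partial\widehat\beta$ and call $\beta^0$ its
minimal section.}
\item[Assumption (H2).] {\sl The initial data satisfy
$$0\le\theta_0\in W^{2,\infty}(\Omega),\quad u_0\in H^2(\Omega),\quad
\Delta u_0,\ \beta^0(u_0)\in L^\infty(\Omega),\quad
\partial_n\theta_0=\partial_nu_0=0 .$$}
\item[Assumption (H3).] {\sl The set $\{W<+\infty\}$ is a compact interval
$[u_-,u_+]$, and its length $\ell$ satisfies $0<\ell\le2+3\sqrt\kappa$.}
\end{description}

\begin{definition}\label{def}
A {\sl global strong solution} is a pair $(\theta,u)$ with selections
$\xi,\eta$ such that, for all $T>0$ and $p<\infty$,
\begin{gather*}
 0\le\theta\in W^{1,p}(0,T;L^p(\Omega))\cap L^p(0,T;W^{2,p}(\Omega)),\qquad
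 \xi,\eta\in L^\infty(0,T;H),\\
 u\in L^\infty(0,T;H^2(\Omega))\cap H^1(0,T;V),\qquad
 v:=u_t\in L^\infty(Q_T).
\end{gather*}
We require the initial and Neumann conditions and, almost everywhere,
\begin{gather}
 \theta_t-\kappa\Delta\theta=F:=v(v-\theta),\label{eq1}\\
 v+\xi-\Delta u+\eta-\lambda u=\theta,\qquad
 v+\xi\in\alpha(v),\qquad\eta\in\beta(u).\label{eq2}
\end{gather}
\end{definition}

We abbreviate $\eta-\lambda u$ to $W'(u)$. In both cases (R) and (I),
\begin{equation}\label{xi}
 \xi\le0,\qquad\xi v=0,\qquad
 \xi(\sigma)\big(u(t)-u(\sigma)\big)\le0\quad\text{for }\sigma<t.
\end{equation}
The chain rule \cite[Lemme 3.3]{Br} gives $\partial_tW(u)=W'(u)v$. Therefore
\begin{equation}\label{locen}
 F=v\big(\Delta u-W'(u)\big)
 =\dive(v\nabla u)-\partial_t\Big(\frac12|\nabla u|^2+W(u)\Big),
\end{equation}
and \eqref{energy} is conserved. We denote by $E$ its initial value plus one.

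Let $S(t)$ be the Neumann heat semigroup and $\Gamma$ its kernel. We use the
following standard facts on time intervals of bounded length (see
\cite{GS,LSU}). First,
\begin{equation}\label{gauss}
 c\,t^{-d/2}e^{-C|x-y|^2/t}\le\Gamma(x,y,t)\le C\,t^{-d/2}e^{-c|x-y|^2/t}.
\end{equation}
In particular $\|S(t)g\|_p\le Ct^{-\frac d2(\frac1q-\frac1p)}\|g\|_q$ for
$q\le p$. As $d\le3$, Duhamel's operator maps $L^3$ into $L^\infty$ in
space-time. Second, for $1<p<\infty$,
\begin{equation}\label{maxreg}
 \|\Delta S(t)g\|_p\le C_pt^{-1/2}\|\nabla g\|_p,\qquad
 \Big\|\partial_t\int_0^tS(t-t')f(t')\,dt'\Big\|_{L^p(Q_T)}
 \le C_p\|f\|_{L^p(Q_T)}.
\end{equation}
These estimates and the Sobolev inequalities hold with uniform constants on
the dilated domains $\Omega_r=(\Omega-x_0)/r$, where $x_0\in\overline\Omega$
and $r\le1$.

A {\sl cut-off function} is a smooth function on $\overline\Omega_r$, possibly
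depending on time, with values in $[0,1]$ and with zero normal derivative on
$\partial\Omega_r$. For small $r$, boundary normal coordinates provide
cut-off functions between two given concentric balls, with bounds independent
of $x_0$ and $r$.

\subsection{Main Theorems}

\begin{theorem}[Global existence in two dimensions]\label{thm2}
Let $d=2$ and assume {\rm(H1)--(H2)}. Then there is a global strong solution
such that
\begin{equation}\label{bounded}
 \theta,\ u_t\in L^\infty\big(\Omega\times(0,+\infty)\big).
\end{equation}
\end{theorem}

\begin{theorem}[Global existence in three dimensions]\label{thm3}
Let $d=3$ and assume {\rm(H1)--(H3)}. Then there is a global strong solution
satisfying \eqref{bounded}.
\end{theorem}

\begin{theorem}[Separation and uniqueness]\label{thmu}
Let $d\in\{2,3\}$ and assume {\rm(H1)--(H2)}. Suppose that $\beta$ is a locally
Lipschitz function whose domain is an open interval $J$. Then there is at most
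one global strong solution. On each $Q_T$, its component $u$ takes values in a
compact subset of $J$.
\end{theorem}

\begin{remark}
For system \eqref{phys}, Assumption (H3) is condition \eqref{cond}. It also
holds, for every $\kappa$, for the logarithmic potential
$(1+r)\log(1+r)+(1-r)\log(1-r)+\lambda(1-r^2)/2$. For this potential we thus
obtain existence and uniqueness in both dimensions.
\end{remark}

\begin{remark}
Since $F\ge-\theta^2/4$, the comparison principle gives
$\theta\ge(1/\min\theta_0+t/4)^{-1}$ if $\min\theta_0>0$. So the absolute
temperature stays positive.
\end{remark}

\begin{remark}
We do not know whether Theorem~\ref{thm3} holds for longer intervals, or for
unconstrained potentials. The bound on $\ell$ is used only in
Lemma~\ref{weights}. Uniqueness for the obstacle potential also remains open.
\end{remark}

\section{Proof of existence}\label{sec:exist}

We solve a problem with a truncated heat source and then show that the
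truncation is never active.

\subsection{Regularization and passage to the limit}

Let $\mathsf T_M(r)=\max\{-M,\min\{r,M\}\}$ and
$$A_0=\|\Delta u_0\|_\infty+\|\beta^0(u_0)\|_\infty
+\lambda\|u_0\|_\infty+\|\theta_0\|_\infty .$$

\begin{proposition}\label{trunc}
For each $M>0$ there is a pair $(\theta,u)$ as in Definition~\ref{def}, with
$F$ replaced by $F_M=v\,\mathsf T_M(v-\theta)$. For all $\sigma<t$ outside a
null set of times,
\begin{equation}\label{K}
 |v(t)|\le e^{\lambda(t-\sigma)}\Big(S(t-\sigma)|v(\sigma)|
 +\int_\sigma^tS(t-t')|\theta_t(t')|\,dt'\Big).
\end{equation}
The same holds for $\sigma=0$, with $A_0$ in place of $|v(0)|$.
\end{proposition}

\begin{proof}
{\sl Regularization.} Let $\eps\in(0,1)$ and let $\beta_\eps$ be the Yosida
approximation of $\beta$. In case (R), put $\alpha_\eps(r)=r$ and $w=v$. In
case (I), put $\alpha_\eps(r)=r^+-r^-/\eps$ and $w=v^+$. Consider
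\begin{equation}\label{reg}
 \theta_t-\kappa\Delta\theta=\mathsf T_{1/\eps}(w)\,\mathsf T_M(w-\theta),
 \qquad\alpha_\eps(v)-\Delta u+\beta_\eps(u)-\lambda u=\theta .
\end{equation}
For $f\in L^2(Q_T)$, the equation $\alpha_\eps(u_t)-\Delta u+u=f$ has a
solution in $H^1(0,T;H)\cap L^2(0,T;H^2(\Omega))$, by \cite[Thm.~2.1]{CV}.
Testing the difference of two such equations with the difference of the time
derivatives shows that $f\mapsto u_t$ is $1$-Lipschitz in $L^2(Q_t)$. The
other nonlinearities in \eqref{reg} are globally Lipschitz. So the contraction
principle yields a global solution of \eqref{reg}.

At points where $\theta<0$, the heat source is negative only if $\theta<w<0$,
and it is then at least $-M|\theta|$. Testing with $-\theta^-$ gives
$\theta\ge0$.

{\sl Estimates.} The function $z=\alpha_\eps(v)$ is a very weak solution of
the Neumann problem
\begin{equation}\label{diff}
 z_t-\Delta v=\theta_t+\lambda v-c_\eps v,\qquad|z(0)|\le A_0,
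\end{equation}
where $c_\eps v=\partial_t\beta_\eps(u)$ and $0\le c_\eps\le1/\eps$. Regard the
right hand side as a given element of $L^2(Q_T)$. As $\alpha_\eps$ is
bi-Lipschitz, the problem has a solution in $L^2(0,T;V)\cap H^1(0,T;V')$. It
has at most one solution in $L^2(Q_T)$, as one sees by testing with the
inverse Laplacian of a difference. Hence $z$ has this regularity.

Kato's inequality, applied to $|z|$ in case (R) and to $z^+$ in case (I), gives
$$|w|_t-\Delta|w|\le|\theta_t|+\lambda|w| .$$
Thus $w$ satisfies \eqref{K}. With \eqref{maxreg} we obtain
$$\|w(t)\|_\infty\le C_T\big(1+\|\theta_t\|_{L^3(Q_t)}\big)
\le C_{T,M}\big(1+\|w\|_{L^3(Q_t)}\big).$$
By Gronwall's lemma, $w$ is bounded on $Q_T$ uniformly in $\eps$. So $\theta$
is bounded in the spaces of Definition~\ref{def}. Testing \eqref{diff} with
$z$ bounds $z$ in $L^\infty(0,T;H)$ and $v$ in $L^2(0,T;V)$. Since
$-\int_\Omega\beta_\eps(u)\Delta u\ge0$, both $\Delta u$ and $\beta_\eps(u)$
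are bounded in $L^\infty(0,T;H)$. (These last bounds correspond to the second
a priori estimate in \cite{SSS}.)

{\sl Limit.} We now show the index $\eps$. Along a diagonal subsequence, all
the bounded quantities converge weakly or weakly-$*$ for every $T$. Moreover
$u_\eps\to u$ in $C([0,T];V)$ and $\theta_\eps\to\theta$ uniformly on $Q_T$.
The limit $\eta$ of $\beta_\eps(u_\eps)$ therefore lies in $\beta(u)$.

Put $\xi_\eps=z_\eps-w_\eps\le0$ and call its limit $\xi$. As
$v_\eps-w_\eps=\eps\xi_\eps\to0$, we have $v\ge0$ in case (I), while $\xi=0$ in
case (R). Test the second equation in \eqref{reg} with $v_\eps$, and its limit
with $v$. Lower semicontinuity of the energy gives the middle inequality in
$$\limsup_{\eps\to0}\int_{Q_T}v_\eps^2
\le\limsup_{\eps\to0}\int_{Q_T}z_\eps v_\eps
\le\int_{Q_T}(v+\xi)v\le\int_{Q_T}v^2 .$$
It follows that $v_\eps\to v$ strongly in $L^2(Q_T)$ and that $\xi v=0$. So
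\eqref{eq2} holds. The heat sources converge strongly in every $L^p(Q_T)$, and
by \eqref{maxreg} so do the derivatives $\partial_t\theta_\eps$. Hence
\eqref{K} passes to the limit.
\end{proof}

\subsection{Removing the truncation}

Let $(\theta,u)$ be given by Proposition~\ref{trunc}. By \eqref{K} and
\eqref{maxreg} there is $C_0$, independent of $M$, such that for $t\le1$
$$\theta+|v|\le Y(t):=C_0\big(1+\|F_M\|_{L^3(Q_t)}\big)\quad\text{in }Q_t .$$
The function $Y$ is continuous and satisfies
$Y\le C_0(1+(|\Omega|t)^{1/3}Y^2)$. So $Y(t_*)\le2C_0$ for some $t_*\in(0,1]$
independent of $M$. Take $M\ge2C_0$ and set
$$t_M=\sup\{t:\ \theta+|v|\le M\text{ a.e. in }Q_t\}\ge t_* .$$
Up to time $t_M$ the pair solves the true system, so
$\int_\Omega(\theta+\frac12|\nabla u|^2)\le E$. Theorems~\ref{thm2} and
\ref{thm3} follow if $t_M=+\infty$ for large $M$. We therefore suppose that
$t_M<+\infty$. The main work of the paper is the next estimate.

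\begin{proposition}[Morrey estimate]\label{morrey}
Under the assumptions of Theorem~\ref{thm2} or Theorem~\ref{thm3}, there are
$C$, $\gamma\in(0,1)$ and $r_*\in(0,\sqrt{t_*}\,]$, independent of $M$, such
that
\begin{equation}\label{mor}
 \int_{t_0-r^2}^{t_0}\int_{\Omega\cap B(x_0,r)}(\theta+|v|)\le Cr^{d+\gamma}
\end{equation}
for all $x_0\in\overline\Omega$, $t_0\in[t_*,t_M]$ and $r\le r_*$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm2} and \ref{thm3}]
Let $\|f\|_*$ be the supremum of the $L^3$ norms of $f$ over the cylinders
$\Omega\times(t,t')\subset Q_{t_M}$ with $t'-t\le1$. Put $g=|F|+|\theta_t|$.
Start Duhamel's formula at time $(t-1)^+$ and use \eqref{maxreg} and
$\|\theta\|_1\le E$. This gives
\begin{equation}\label{gF}
 \|g\|_*\le C(1+\|F\|_*).
\end{equation}

Let $t\in(t_*,t_M)$ and $r\le r_*$. Average \eqref{K}, and Duhamel's formula
for $\theta$, over initial times $\sigma\in(t-r^2,t-r^2/2)$. By \eqref{gauss}
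and \eqref{mor},
\begin{equation}\label{hed}
 (\theta+|v|)(t)\le Cr^{\gamma-2}
 +C\int_{t-r^2}^t\big(S(t-t')+S(\kappa(t-t'))\big)g(t')\,dt'
 \le C\big(r^{\gamma-2}+r^2\cM g\big).
\end{equation}
Here $\cM$ is the Hardy--Littlewood maximal operator in $x$, followed by the
maximal operator over backward time intervals of length at most $r_*^2$. Choose
$r=\min\{r_*,(\cM g)^{-1/(4-\gamma)}\}$. We find
$$|F|\le(\theta+|v|)^2\le C\big(1+(\cM g)^{\omega}\big),\qquad
\omega=\frac{4-2\gamma}{4-\gamma}<1 .$$
In $Q_{t_*}$ we already have $|F|\le4C_0^2$. The maximal theorem and \eqref{gF}
give $\|F\|_*\le C(1+\|F\|_*^\omega)$. Hence $\|g\|_*\le C$.

The first inequality in \eqref{hed}, with $r=r_*$, now shows that
$\theta+|v|\le C_1$ in $Q_{t_M}$, with $C_1$ independent of $M$. By \eqref{K}
and the continuity of $\theta$, we have $\theta+|v|\le2C_1+1$ for a short time
beyond $t_M$. This is a contradiction if $M>2C_1+1$.
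\end{proof}

\section{The Morrey estimate in two dimensions}\label{sec:2d}

In this section $d=2$. For a function $y\ge0$ on $\Omega_r$, $r\le1$, write
$$f=\log(1+y),\qquad j(y)=\log(1+y)-\frac y{1+y},\qquad
A=\int_{\Omega_r}|\nabla f|^2,\qquad Z=\int_{\Omega_r}\frac{y^2}{1+y}.$$

\begin{lemma}\label{trud}
Assume that $\int y\le E$. If $A\le K$ and $n\ge2$, then
$\int y^n\le C_{n,K}(A+Z)$. Moreover, there is $\epsilon\in(0,1]$, independent
of $y$ and $r$, such that
\begin{equation}\label{key2}
 Z\le\frac\kappa2A+\frac1\epsilon\int_{\Omega_r}j(y).
\end{equation}
\end{lemma}

\begin{proof}
We have $f^2\le y^2/(1+y)\le y$, so $\|f\|_{H^1}^2\le A+Z\le K+E$. Also
$y^n\le f^2e^{nf}$. Expand the exponential and use Trudinger's inequality
\cite{Tr} in the form $\|f\|_p\le C\sqrt p\,\|f\|_{H^1}$, $p\ge2$. This proves
the first claim.

Since $Z\le E$, inequality \eqref{key2} is trivial if $\kappa A\ge2E$.
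Otherwise, for every $R>0$,
$$Z\le\int_{\{y\le R\}}\frac{y^2}{1+y}+\frac1R\int y^2
\le C_R\int j(y)+\frac CR(A+Z).$$
It suffices to take $R$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{morrey} for $d=2$]
{\sl The monotonicity formula.} Fix $t_0\in[t_*,t_M]$ and put
$\tau_1=\min\{\epsilon,t_*\}$. For $t\in[t_0-\tau_1,t_0)$ define
$$\Lambda(t)=\frac\epsilon{t_0-t}\ge1,\qquad
\Phi(t)=\Lambda\int_\Omega\log\Big(1+\frac\theta\Lambda\Big)\in[0,E].$$
Regard $y=\theta/\Lambda$ and $\tilde v=v/\Lambda$ as functions on $\Omega_r$,
where $r=\Lambda^{-1/2}$. Because $d=2$, we have $\int_{\Omega_r}y\le E$. Using
$\Lambda'=\Lambda^2/\epsilon$ and \eqref{eq1}, we compute
$$\frac{\Phi'}\Lambda=\kappa A+\int_{\Omega_r}\frac{\tilde v^2-y\tilde v}{1+y}
+\frac1\epsilon\int_{\Omega_r}j(y).$$
Now $\tilde v^2-y\tilde v\ge(\tilde v^2-y^2)/2$. Together with \eqref{key2},
this gives
\begin{equation}\label{mono}
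 \Phi'\ge\frac\Lambda2\,\cP,\qquad
 \cP:=\kappa A+Z+\int_{\Omega_r}\frac{\tilde v^2}{1+y}.
\end{equation}
Hence $\int\cP(t)(t_0-t)^{-1}dt\le2E/\epsilon$. Let $\delta\in(0,1)$, to be
fixed below. There is a time $t_1$, outside the null set in
Proposition~\ref{trunc}, such that
$$\cP(t_1)\le\delta,\qquad
r_*^2:=\tau_1e^{-4E/(\epsilon\delta)}\le t_0-t_1\le\tau_1 .$$

{\sl Evolution from time $t_1$.} Rescale by \eqref{scaling} with
$r=\Lambda(t_1)^{-1/2}$, so that $[t_1,t_0]$ becomes $[0,\epsilon]$. The initial
values of $\theta$ and $v$ are then $y$ and $\tilde v$. Lemma~\ref{trud} gives
$\|y\|_2^2\le C\delta$ and $\|y\|_8\le C$. By H\"older's inequality with
$\frac58=\frac12+\frac18$,
\begin{equation}\label{smalldata}
 \|\nabla\min\{y,1\}\|_2+\|\tilde v1_{\{y\le1\}}\|_2
 +\|\nabla(y-1)^+\|_{8/5}+\|\tilde v1_{\{y>1\}}\|_{8/5}\le C\delta^{1/2}.
\end{equation}

Let $X(t)$ be the norm of $\theta+|v|$ in $L^3(\Omega_r\times(0,t))$. On this
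cylinder $\|F\|_{3/2}\le X^2$. Duhamel's operator maps $L^{3/2}$ into $L^3$,
because $t^{-1/3}\in L^{3/2}(0,1)$. For $q\in\{8/5,2\}$ we have
$\|S(t)g\|_3\le Ct^{-7/24}\|g\|_q$, and $t^{-7/24}\in L^3(0,1)$. Thus $\theta$,
and the first term on the right of \eqref{K}, have $L^3$ norm at most
$C(\delta^{1/2}+X^2)$.

For the second term in \eqref{K}, we use \eqref{maxreg} and \eqref{smalldata}
to write $\theta_t=g_1+g_2+g_3$, where
$$\|g_1(t)\|_2+\|g_2(t)\|_{8/5}\le C\delta^{1/2}t^{-1/2},\qquad
\|g_3\|_{3/2}\le CX^2 .$$
Since $\int_0^t(t-t')^{-7/24}t'^{-1/2}dt'\le C$, we conclude that
$$X\le C\delta^{1/2}+CX^2 .$$
The function $X$ is continuous and $X(0)=0$. For a fixed small $\delta$ it
follows that $X(\epsilon)\le1$.

We have $\Lambda(t_1)\le r_*^{-2}$. So, in the original variables, the $L^3$
norm of $\theta+|v|$ over $\Omega\times(t_0-r_*^2,t_0)$ is at most $C$.
H\"older's inequality gives \eqref{mor} with $\gamma=2/3$.
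\end{proof}

\section{The Morrey estimate in three dimensions}\label{sec:3d}

Now $d=3$ and (H3) holds. Fix $x_0\in\overline\Omega$ and $t_0\in[t_*,t_M]$.
No constant will depend on this choice. Let $r_0\le\sqrt{t_*}$ be small enough
for the cut-off functions below to exist.

For $r\le r_0$, move $(x_0,t_0)$ to the origin and rescale by \eqref{scaling},
keeping the names of the functions. Then \eqref{eq1}--\eqref{locen} hold in
$\Omega_r\times(-1,0)$, with $W$ and $\lambda$ multiplied by $r^2$. Put
$$\vt=\theta+r^2,\qquad B_\rho=\{x\in\overline\Omega_r:|x|<\rho\},\qquad
U_\rho=B_\rho\times(-1,0),$$
and define
$$\cH(r)=\sup_{-1\le t\le0}\int_{B_1}\vt,\qquad
\cG(r)=\sup_{-1\le t\le0}\int_{B_1}|\nabla u|^2,\qquad
\cD(r)=\int_{U_1}|\nabla u|^2 .$$
We omit the argument when it equals $r$. In the original variables, $r\cH(r)$
is the supremum of $\int_{\Omega\cap B(x_0,r)}(\theta+1)$ over
$[t_0-r^2,t_0]$.

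The function $\widehat\beta$ is convex and bounded on $[u_-,u_+]$. So the
rescaled potential satisfies
\begin{equation}\label{Wsmall}
 0\le W(u)\le Cr^2,\qquad(u_+-u)W'(u)\le Cr^2 .
\end{equation}
As $\xi\le0\le\theta$, the bounded function $P=\frac12(u_+-u)^2$ obeys
\begin{equation}\label{P}
 P_t-\Delta P+|\nabla u|^2=(u_+-u)\big(\xi+W'(u)-\theta\big)\le Cr^2 .
\end{equation}

\subsection{A weighted entropy estimate}

\begin{lemma}\label{weights}
There are $s\in(2/3,1)$ and $\phi,m\in C^1([u_-,u_+])$, with $\phi>0$, $m\ge0$
and $m(u_+)=0$, such that for all $X,Y\in\R^3$ and $y,z\in\R$
\begin{align}
 \kappa s(1-s)\phi|X|^2-s(\kappa\phi'+m)X\cdot Y-m'|Y|^2
 &\ge c\,(|X|^2+|Y|^2),\label{q1}\\
 s\phi\,y^2-(s\phi+m-\phi')\,yz+m\,z^2&\ge c\,y^2 .\label{q2}
\end{align}
\end{lemma}

\begin{proof}
For $s\in(0,1)$, $a\in(0,1]$ and $q\in[0,1]$, put
$$b(q)=1-2aq+q^2,\qquad
R(q)=sq^2b(q)+\frac{s^2(\kappa b(q)+q^2)^2}{4a\kappa(1-s)}>0 .$$
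When $s=2/3$ and $a=1$, the substitution $q=\sqrt\kappa x/(1+\sqrt\kappa x)$
gives
$$\int_0^1\frac{2q\,dq}{R(q)}
=6\int_0^\infty\frac{x+\sqrt\kappa\,x^2}{x^4+4x^2+1}\,dx
=\sqrt3\log(2+\sqrt3)+\frac{\sqrt6\,\pi}2\sqrt\kappa>2+3\sqrt\kappa .$$
By continuity we can fix $s>2/3$ and $a<1$ so that the integral still exceeds
$\ell$. Define $q=q(u)\in[0,1)$ by
$$u_+-u=\int_0^{q}\frac{2x\,dx}{R(x)} .$$
Then $q^2$ is of class $C^1$ and $(q^2)'=-R(q)$. Let $\phi$ solve
$\phi'=s\,b(q)\phi$ with $\phi(u_+)=1$, and set $m=s\phi q^2$.

The left hand side of \eqref{q2} is
$s\phi(y^2-2aqyz+q^2z^2)\ge s\phi(1-a^2)y^2$. Next,
$\kappa\phi'+m=s\phi(\kappa b+q^2)>0$, and
$$-m'=s\phi\,(R-sq^2b)=\frac{s(\kappa\phi'+m)^2}{4a\kappa(1-s)\phi}.$$
Since $a<1$, the form in \eqref{q1} is positive definite.
\end{proof}

\begin{lemma}\label{entropy}
Let $N(x)=\big(\int_{-1}^0|\nabla u(x,t)|^2dt\big)^{1/2}$. Then
\begin{equation}\label{ent}
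 \int_{U_{3/4}}\Big(\vt^{s-1}v^2+\vt^s\big(1+|\nabla u|^2+N^2\big)\Big)
 \le C\cH^s,\qquad\|\vt\|_{L^{4/3}(U_{3/4})}\le C\cH .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=\zeta(x)$ be a cut-off function supported in $B_1$ and equal to one
on $B_{7/8}$. Put $X=\nabla\vt/\vt$. Differentiate $\int\zeta^2\vt^s\phi(u)$,
and subtract $\int\dive(\zeta^2\vt^sm(u)\nabla u)=0$. The result is
\begin{align*}
 \frac d{dt}\int\zeta^2\vt^s\phi
 ={}&\int\zeta^2\vt^s\Big(\kappa s(1-s)\phi|X|^2
 -s(\kappa\phi'+m)X\cdot\nabla u-m'|\nabla u|^2\Big)\\
 &+\int\zeta^2\vt^{s-1}\big(s\phi F+\phi'\vt v-m\vt\Delta u\big)
 -2\int\zeta\vt^s\big(\kappa s\phi X+m\nabla u\big)\cdot\nabla\zeta .
\end{align*}
We have $0\le m\le C(u_+-u)$. So \eqref{eq2}, \eqref{xi} and \eqref{Wsmall}
give $-m\Delta u\ge m(\vt-v)-Cr^2$. Also $F=v^2-\vt v+r^2v$ and $r^4\le\vt$.
Apply \eqref{q1}, \eqref{q2} and Young's inequality, and integrate in time. As
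$\int_{B_1}\vt^s\le C\cH^s$, we obtain
\begin{equation}\label{ent0}
 \int_{U_{7/8}}\Big(|\nabla\vt^{s/2}|^2+\vt^s|\nabla u|^2+\vt^{s-1}v^2\Big)
 \le C\cH^s .
\end{equation}

Now let $f$ be the product of $\vt^{s/2}$ and a cut-off function between
$B_{3/4}$ and $B_{7/8}$. Then $\int_{-1}^0\|f\|_{H^1}^2\le C\cH^s$. By the
H\"older and Sobolev inequalities,
$$\int_{U_{3/4}}\vt^{s+2/3}\le\cH^{2/3}\int_{-1}^0\|f\|_6^2\le C\cH^{s+2/3}.$$
This implies the second bound in \eqref{ent}.

Finally, integrate \eqref{P} in time. The function $\bar P=\int_{-1}^0P\,dt$
satisfies $N^2\le\Delta\bar P+C$, $\partial_n\bar P=0$ and
$|\nabla\bar P|\le\ell N$. Testing with $f(t)^2$ gives
$$\int N^2f^2\le2\ell\int Nf|\nabla f|+C\int f^2 .$$
Hence $\int N^2f^2\le C\|f\|_{H^1}^2$, which bounds the remaining term.
\end{proof}

\subsection{Smallness at one scale}

Let $\tau\in(0,1/8)$. Let $\zeta_0$ be a cut-off function supported in
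$B_{1/4}\times(-1/4,0]$ and equal to one on $B_{1/8}\times[-1/8,0]$. With
$\Gamma$ the heat kernel of $\Omega_r$, set
$$\psi(x,t)=C_2\,\tau^2\,\Gamma\big(x,0,\kappa(\tau^2-t)\big)\,\zeta_0(x,t)^2 .$$
Then $\partial_n\psi=0$. By \eqref{gauss} and local parabolic regularity, for a
suitable $C_2$,
\begin{equation}\label{psi}
 \psi\ge\tau^{-1}\ \text{ on }B_\tau\times[-\tau^2,0],\qquad
 |\psi_t+\kappa\Delta\psi|\le C\tau^2,\qquad\|\psi\|_{L^{5/2}(U_1)}\le C\tau .
\end{equation}
The derivatives of $\sqrt\psi$ up to any fixed order are bounded by $C_\tau$.

From now on, $\iint$ denotes the integral over $\Omega_r\times(-1,t_1)$, where
$t_1\in(-1,0]$ is arbitrary. Testing \eqref{eq1} with $\psi$ gives
\begin{equation}\label{test}
 \int\psi\vt\,(t_1)\le C\tau^2\cH+\iint\psi F .
\end{equation}
The supremum of the left hand side over $t_1$ is at least $\cH(\tau r)$.

\begin{lemma}\label{small}
For every $\delta>0$ there is $r_\delta>0$, independent of $x_0$, $t_0$ and
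$M$, such that $\cH(r)\le\delta$ for some $r\in[r_\delta,r_0]$.
\end{lemma}

\begin{proof}
In the original variables, test \eqref{P} with the backward heat kernel. For
$0\le\varsigma\le1$ we get
\begin{equation}\label{kato}
 \int_{t_0-r_0^2}^{t_0}\int_\Omega
 \Gamma(x,x_0,t_0+\varsigma-t)\,|\nabla u|^2\le C .
\end{equation}
The choice $\varsigma=r^2$ shows that $\cD(r)\le C$ for all $r\le r_0$.

Return to the rescaled variables. By H\"older's inequality and \eqref{ent},
$$\int_{U_{3/4}}\vt^{1-s}|\nabla u|^2\le C\cH^{1-s}\cD^{(2s-1)/s}
\le C\cH^{1-s}\cD^{1/2}.$$
Using \eqref{ent} once more, we bound the energy flux:
$$\int_{U_{3/4}}|v||\nabla u|\le C\cH^{1/2}\cD^{1/4}.$$
Insert \eqref{locen} in \eqref{test}, integrate by parts, and use
\eqref{Wsmall}. This yields
$$\cH(\tau r)+\cG(\tau r)
\le C\tau^2\cH+C_\tau\big(\cD+r^2+\cH^{1/2}\cD^{1/4}\big).$$
Fix $\tau$ with $C\tau^2\le1/4$. Let the index $j$ refer to the radius
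$r_j=\tau^jr_0$. By Young's inequality,
\begin{equation}\label{rec}
 \cH_{j+1}+\cG_{j+1}\le\tfrac12\cH_j+C\big(\cD_j^{1/2}+r_j^2\big).
\end{equation}
The energy bounds $\cH_0$ and $\cG_0$. Hence $\cH_j+\cG_j\le C$ for all $j$.

Let $\eps\in(0,1)$. The times in $(t_0-\eps r_j^2,t_0)$ contribute at most
$\eps\cG_j$ to $\cD_j$. On the remaining part of the $j$-th cylinder we have
$\Gamma(x,x_0,t_0-t)\ge c_\eps r_j^{-3}$. Each point lies in at most $C_\eps$ of
these remaining parts. So \eqref{kato} with $\varsigma=0$ gives
$$\frac1n\sum_{j<n}\cD_j\le C\eps+\frac{C_\eps}n .$$
Summing \eqref{rec}, we find
$$\frac1n\sum_{j<n}\cH_j\le\frac Cn+C\Big(\eps+\frac{C_\eps}n\Big)^{1/2}.$$
Choose $\eps$, and then $n$, so that the right hand side is at most $\delta$.
\end{proof}

\subsection{Decay}

\begin{lemma}\label{decay}
There are $\tau,\delta\in(0,1/8)$ such that $\cH(r)\le\delta$ implies
$\cH(\tau r)\le\frac12\cH(r)$.
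\end{lemma}

\begin{proof}
We use a time lag $h\in(0,1/8)$, and choose the parameters in the order $\tau$,
$h$, $\delta$. The symbol $o(\cH)$ stands for a quantity bounded by a constant
times $\cH^{1+\gamma'}$. Here $\gamma'>0$ is fixed, and the constant may depend
on $h$ and on the test function in use.

{\sl Step 1: low and high temperatures.} Since $s>2/3$, we can fix
$\omega\in(0,2)$ such that $s+\omega(s-\frac12)>1$. Put
$$\Lambda=\cH^{-\omega}\ge1,\qquad g=\min\{\vt,\Lambda\},\qquad
v_1=v1_{\{\vt<\Lambda\}},\qquad v_2=v-v_1 .$$
By the Cauchy--Schwarz inequality and \eqref{ent},
\begin{equation}\label{high}
 \int_{U_{3/4}}|v_2|\,(1+|\nabla u|+N)\le C\Lambda^{1/2-s}\cH^s=o(\cH).
\end{equation}

Let $\zeta=\zeta(x)$ be a cut-off function between $B_{3/4}$ and $B_1$, and put
$G=\int_{U_1}\zeta^2g^2$. Test \eqref{eq1} with
$\zeta^2(1-(\vt/\Lambda)^{1/3})^+$. Since $F\ge-\vt^2/4$, we obtain
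$$\Lambda^{-1/3}\int_{U_1}\zeta^2|\nabla g^{2/3}|^2\le C(\cH+G).$$
Since $g^{4/3}\le\Lambda^{1/3}\vt$, the H\"older and Sobolev inequalities give
$$G\le\cH^{2/3}\int_{-1}^0\|\zeta g^{2/3}\|_6^2
\le C\cH^{(2-\omega)/3}(\cH+G).$$
For small $\delta$ it follows that $G=o(\cH)$.

By Kato's inequality,
\begin{equation}\label{katog}
 (\partial_t-\kappa\Delta)g\ge v_1(v_1-\theta),\qquad
 (\partial_t-\kappa\Delta)(\vt-\Lambda)^+\le F-v_1(v_1-\theta).
\end{equation}
We have $v_1(v_1-\theta)\ge(v_1^2-g^2)/2$. So the first inequality, tested with
a cut-off function, gives
\begin{equation}\label{low}
 \int_{U_{1/2}}v_1^2\le C\cH,\qquad\text{and hence}\qquad
 \int_{U_{1/2}}\theta|v_1|\le C(G\cH)^{1/2}=o(\cH).
\end{equation}

Call $\zeta$ {\sl admissible} if it is the square of a smooth function, is
supported in $B_{1/2}\times(-3/4,0]$, and satisfies $\partial_n\zeta=0$. The
function $\psi$ is admissible. Note that $(\vt-\Lambda)^+\le\vt^{4/3}$. So the
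second inequality in \eqref{katog}, with \eqref{ent} and \eqref{low}, shows
that
\begin{equation}\label{lower}
 \iint\zeta F\ge\iint\zeta v_1^2-o(\cH)\qquad\text{for admissible }\zeta .
\end{equation}

{\sl Step 2: comparison with the past.} Define the backward average
$$[f](t)=\int_{t-h}^tk_h(t-\sigma)f(\sigma)\,d\sigma,\qquad
k_h(t)=\frac{2(h-t)^+}{h^2}.$$
Put $w_\sigma(t)=u(t)-u(\sigma)$ and $\bar v=[v]$. An integration by parts
gives
\begin{equation}\label{vbar}
 \bar v=\frac2{h^2}\int_{t-h}^tw_\sigma\,d\sigma,\qquad\text{so}\qquad
 |\bar v|\le\frac{2\ell}h,\qquad
 |\nabla\bar v|^2\le\frac4{h^3}\int_{t-h}^t|\nabla w_\sigma|^2d\sigma .
\end{equation}
Let $\zeta$ be admissible and put
$\zeta_h(x,t)=\min_{[t-h,t]}\zeta(x,\cdot)$. We claim that
\begin{equation}\label{upper}
 \iint\zeta F+\frac h8\iint\zeta_h|\nabla\bar v|^2
 \le\iint\zeta v_1\bar v+C_\zeta h\cH+o(\cH).
\end{equation}

For $\sigma<t$, consider the relative energy
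$$e_\sigma(t)=\tfrac12|\nabla w_\sigma|^2+W(u(t))-W(u(\sigma))
-\big(\xi+W'(u)-\theta\big)(\sigma)\,w_\sigma .$$
Use \eqref{locen} at time $t$ and \eqref{eq2} at time $\sigma$. For almost every
$\sigma$ we get
\begin{equation}\label{rel}
 \partial_te_\sigma+F=\dive(v\nabla w_\sigma)+v\,v(\sigma),\qquad
 e_\sigma(\sigma)=0 .
\end{equation}
By \eqref{xi} and the $\lambda$-convexity of $W$,
$$e_\sigma\ge\tfrac12|\nabla w_\sigma|^2-C\vt(\sigma)\,O,\qquad
O(x):=\min\Big\{\ell,\int_{-1}^0|v|\,dt\Big\}.$$
From \eqref{high} and \eqref{low} we have $\int_{B_{1/2}}O^4\le C\cH^{1/2}$. So
\eqref{ent} gives $\int_{U_{1/2}}\vt\,O\le C\cH^{9/8}$.

Multiply \eqref{rel} by $k_h(t-\sigma)\zeta(x,\sigma)$, and integrate in $x$ and
over $-1<\sigma<t<t_1$. Integrating by parts in $t$ and in $x$, we obtain
\begin{equation}\label{rel2}
 \iint[\zeta]F+\iint D\le\iint v\,[\zeta v]
 +\iint|v|\int_{t-h}^tk_h(t-\sigma)|\nabla\zeta(\sigma)||\nabla w_\sigma|\,d\sigma
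 +o(\cH).
\end{equation}
Here
$$D:=\frac1{h^2}\int_{t-h}^t\zeta(\sigma)|\nabla w_\sigma|^2d\sigma
\ge\frac h4\,\zeta_h|\nabla\bar v|^2$$
by \eqref{vbar}. We treat the other three terms in \eqref{rel2} in turn.

(a) The function $[\zeta]-\zeta$, its time derivative and its Laplacian are
bounded by $C_\zeta h$. Testing \eqref{eq1} with it gives
$|\iint([\zeta]-\zeta)F|\le C_\zeta h\cH$.

(b) In the flux term, the inner integral is at most $C_{\zeta,h}(|\nabla u|+N)$.
So the contribution of $v_2$ is $o(\cH)$, by \eqref{high}. For $v_1$ we use
$k_h\le2/h$, $|\nabla\zeta|\le C_\zeta\sqrt\zeta$, Young's inequality and
\eqref{low}. Its contribution is at most $\frac12\iint D+C_\zeta h\cH$.

(c) Write $v(\sigma)=-\partial_\sigma w_\sigma$ and integrate by parts in
$\sigma$. This gives
$$\big|[\zeta v]-\zeta\bar v\big|\le C_\zeta O_h,\qquad
O_h:=\min\Big\{\ell,\int_{t-h}^t|v|\,d\sigma\Big\}.$$
In particular $|[\zeta v]|\le C_{\zeta,h}$, so $\iint v_2[\zeta v]=o(\cH)$.
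Moreover,
$$O_h^2\le2\Big(\int_{t-h}^t|v_1|\Big)^2+2\ell\int_{t-h}^t|v_2| .$$
The integral of $O_h^2$ over $B_{1/2}\times(-3/4,0)$ is therefore at most
$Ch^2\cH+o(\cH)$. Hence
$$\iint v\,[\zeta v]\le\iint\zeta v_1\bar v+C_\zeta h\cH+o(\cH).$$
This proves \eqref{upper}.

{\sl Step 3: regularity of $\bar v$.} Fix an admissible $\zeta$ equal to one on
$B_{3/8}\times[-1/2,0]$. By \eqref{lower} and \eqref{upper},
\begin{equation}\label{cacc}
 \frac12\iint\zeta(v_1-\bar v)^2+\frac12\iint\zeta(v_1^2-\bar v^2)
 +\frac h8\iint\zeta_h|\nabla\bar v|^2\le Ch\cH+o(\cH).
\end{equation}
Since $\bar v^2=\bar v[v_1]+\bar v[v_2]$ and $\bar v$ is bounded,
\begin{equation}\label{vb2}
 \bar v^2\le[v_1]^2+C_h[|v_2|]\le[v_1^2]+C_h[|v_2|].
\end{equation}
By \eqref{high}, $\int_{B_{1/2}}[|v_2|]=o(\cH)$ uniformly for $t\in[-3/4,0]$.

Put $\Psi(t)=\int_{t-h}^t(1-(t-\sigma)/h)^2v_1(\sigma)^2d\sigma$. Differentiation
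and the Cauchy--Schwarz inequality give
$$\Psi_t=v_1^2-[v_1^2],\qquad\Psi\ge\frac h4[v_1]^2 .$$
Also $\iint|\zeta_t|\Psi\le Ch\cH$. Using both inequalities in \eqref{vb2}, we
find
$$\iint\zeta(v_1^2-\bar v^2)\ge\frac h4\int\zeta\bar v^2\,(t_1)-Ch\cH-o(\cH).$$
Insert this in \eqref{cacc}, and take $\delta$ so small that the terms $o(\cH)$
are at most $h\cH$. Then
$$\sup_t\int\zeta\bar v^2+\int_{U_1}\zeta_h|\nabla\bar v|^2
+\frac1h\int_{U_1}\zeta(v_1-\bar v)^2\le C\cH,$$
with $C$ independent of $h$. The parabolic Sobolev embedding shows that, on
$B_{1/4}\times(-1/4,0)$,
\begin{equation}\label{103}
 \|\bar v\|_{10/3}^2\le C\cH,\qquad\|v_1-\bar v\|_2^2\le Ch\cH .
\end{equation}

{\sl Step 4: conclusion.} Apply \eqref{upper} with $\zeta=\psi$. By \eqref{psi}
and \eqref{103},
\begin{align*}
 \iint\psi F&\le\|\psi\|_{5/2}\|\bar v\|_{10/3}^2
 +C_\tau\|v_1-\bar v\|_2\|\bar v\|_2+C_\tau h\cH+o(\cH)\\
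 &\le\big(C\tau+C_\tau h^{1/2}\big)\cH+o(\cH).
\end{align*}
Now \eqref{test} gives
$$\cH(\tau r)\le\big(C\tau+C_\tau h^{1/2}+C_{\tau,h}\delta^{\gamma'}\big)\cH(r).$$
Choose $\tau$, $h$ and $\delta$ small, in this order.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{morrey} for $d=3$]
Take $\delta$ from Lemma~\ref{decay}. Iterate that lemma, starting from the
radius given by Lemma~\ref{small}. Since $r\cH(r)$ is nondecreasing, there is
$\gamma\in(0,1)$ such that $\cH(r)\le Cr^{2\gamma}$ for all $r\le r_\delta$. By
\eqref{ent},
$$\int_{U_{3/4}}|v|\le\Big(\int_{U_{3/4}}\vt^{s-1}v^2\Big)^{1/2}
\Big(\int_{U_{3/4}}\vt^{1-s}\Big)^{1/2}\le C\cH^{1/2}.$$
Hence $\int_{U_{3/4}}(\theta+|v|)\le Cr^\gamma$. In the original variables this
gives \eqref{mor} with $r_*=3r_\delta/4$.
\end{proof}

\section{Separation property and uniqueness}\label{sec:uniq}

\begin{proof}[Proof of Theorem~\ref{thmu}]
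Let $(\theta,u)$ be a global strong solution and let $T>0$. The functions
$\theta$, $u$ and $v$ are bounded on $Q_T$. As $\beta$ is maximal, it diverges
at each finite endpoint of $J$. So, by (H2), the range of $u_0$ is compactly
contained in $J$.

Suppose that $\sup J<+\infty$. Choose $u^*\in J$ with $u^*\ge\max u_0$ and
$\beta(u^*)\ge\sup_{Q_T}(\theta+\lambda u)$. In case (R), the maximum principle
gives $u\le u^*$, and a finite left endpoint is treated in the same way.

In case (I), the lower bound is $u\ge u_0$. For the upper bound, let $G$ be
smooth and nondecreasing, zero on $(-\infty,u^*]$ and positive elsewhere.
Testing \eqref{eq2} with $G(u)v$ gives
$$\int_\Omega G(u)v^2+\frac12\frac d{dt}\int_\Omega G(u)|\nabla u|^2
+\frac12\int_\Omega G'(u)\,v\,|\nabla u|^2\le0 .$$
Since $G(u_0)=0$ and $v\ge0$, we get $G(u)v=0$. Hence $u\le u^*$. This proves
the separation property.

Now let $(\tilde\theta,\tilde u)$ be the difference of two solutions. The
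function $W'$ is Lipschitz on their ranges, and so is
$(\theta,v)\mapsto v(v-\theta)$. Test the difference of equations \eqref{eq1}
with $\tilde\theta$, and that of equations \eqref{eq2} with $\tilde u_t$. The
graph $\alpha-\mathrm{Id}$ is monotone, so
$$\frac d{dt}\big(\|\tilde\theta\|_H^2+\|\tilde u\|_V^2\big)+\|\tilde u_t\|_H^2
\le C'\big(\|\tilde\theta\|_H^2+\|\tilde u\|_V^2\big)\quad\text{in }(0,T),$$
where $C'$ depends on $T$ and on the two solutions. By Gronwall's lemma,
$\tilde\theta=\tilde u=0$.
\end{proof}

\end{document}
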